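# The Peierls–Nabarro Potential of the Discrete Nonlinear Schrödinger Equation on an Arbitrary Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider wide solitary waves of the cubic discrete nonlinear Schrödinger equation on an arbitrary Bravais lattice in dimension $d\le3$, with general couplings. These waves are the critical points of a periodic Peierls–Nabarro potential. We prove an asymptotic formula, with a nonzero constant, for its Fourier coefficient at every primitive dual lattice vector, however small that coefficient is compared with the leading one. This determines the size and sign of all $2^d-1$ independent energy differences among the on-site and off-site states, which lie on different exponential scales. It also determines the number of states: there are exactly $2^d$ on rectangular and generic lattices, 6 on the triangular lattice, 18 on the face-centered cubic lattice and 26 on the body-centered cubic lattice.

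## 1. Introduction

This paper concerns the pinning of wide solitary waves of the cubic discrete nonlinear Schrödinger equation (DNLS) in dimension $d\in\{1,2,3\}$.

The continuum equation $i\partial_tu=-\Delta u-|u|^2u$ has standing waves $e^{i\alpha^2t}\alpha\psi(\alpha(x-\xi))$ with an arbitrary center $\xi$. The *ground state* $\psi$ is the positive radial solution of
$$-\Delta\psi+\psi=\psi^3,\qquad \psi\in H^1(\mathbb R^d).\tag{1.1}$$

Now let $\Lambda\subset\mathbb R^d$ be a lattice with cell volume $|\Lambda|$ and dual lattice $\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\mathbb Z\}$. Given real summable couplings $J_\ell=J_{-\ell}$, put
$$(\mathcal LG)_n=\sum_{\ell\in\Lambda}J_\ell(G_n-G_{n+\ell}),\qquad M(q)=\sum_{\ell\in\Lambda}J_\ell(1-\cos q\cdot\ell).$$
We assume throughout that
$$M>0\ \text{ on }\mathbb R^d\setminus\Lambda^*,\qquad M(q)=|q|^2+O(|q|^4).\tag{H}$$
For example, if $J\ge0$ has finite support generating $\Lambda$, then (H) holds after a linear change of coordinates.

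DNLS is the system $i\partial_tu_n=(\mathcal Lu)_n-|u_n|^2u_n$. Its standing waves $e^{i\alpha^2t}G$ with real profile satisfy
$$\mathcal LG+\alpha^2G=G^3,\qquad G\in\ell^2(\Lambda).\tag{1.2}$$
The power, Hamiltonian and action are
$$\mathcal N=\sum_nG_n^2,\qquad\mathcal H=\sum_n\Big(G_n(\mathcal LG)_n-\tfrac12G_n^4\Big),\qquad\mathcal S=\mathcal H+\alpha^2\mathcal N .$$

For nearest-neighbor coupling on $\mathbb Z^d$ and small $\alpha$, Jenkinson and Weinstein [11] constructed $2^d$ solutions, centered at vertices, bonds, faces and cells. They proved that the differences of $\mathcal N$ and $\mathcal H$ among them, which measure the Peierls–Nabarro (PN) barrier, are $O(\alpha^{2-d}e^{-C/\alpha})$ for some $C>0$. They conjectured the signs of these differences (Conjecture 2) and the local uniqueness of the solutions (Conjecture 3).

Even a sharp formula for the largest difference would leave much undecided. With unequal couplings on $\mathbb Z^2$, the barrier in one direction can be smaller than any prescribed power of the barrier in the other. On the face-centered (fcc) and body-centered (bcc) cubic lattices, the leading pinning energy has curves of critical points, so it does not tell us which states exist.

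*Question: How does the energy of the wave depend on its center at the smaller exponential scales?*

Our results are as follows.

1. **Theorem 3.1, all primitive harmonics.** For every primitive $k\in\Lambda^*$, the $k$th Fourier coefficient of the PN potential is asymptotic to $-C_k\alpha^{-(d-1)/2}e^{-\rho|k|/\alpha}$. Here $C_k>0$ is explicit, and $\rho$ is the distance to the nearest complex singularity of $\psi$.
2. **Theorem 3.2, all energy differences.** We find the asymptotics of a complete set of differences among the $2^d$ symmetric states. The sign conjecture of [11] holds on every lattice.
3. **Theorem 3.4, the number of states.** The local uniqueness conjecture of [11] holds on rectangular and generic lattices. The triangular, fcc and bcc lattices carry further states, which we list.

### 1.1. Strategy of the proofs

A Lyapunov–Schmidt reduction gives a periodic function of the center. We carry it out for complex centers, with imaginary part almost as large as $\rho$.

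To isolate one harmonic $k$, we modify the symbol $M$ so as to remove its nonzero roots, while leaving it unchanged near the segment $[0,\frac34k]$. This is possible when $k$ is primitive. The modified equation has a solution $V$ on $\mathbb R^d$. By stationarity, the error made in evaluating the action on $V$ is quadratic in the residual. Moving the center in the direction $ik$ suppresses the residual away from the ray through $k$. On the ray, the error corresponds to the wave number $2\cdot\frac34|k|>|k|$, and so it is negligible.

It remains to find the Fourier transform of $V$ at wave numbers of order $1/\alpha$. There the convolutions concentrate on collinear configurations, and the equation becomes a scalar Volterra equation with a positive solution.

### 1.2. Previous work and its relation to the present paper

Bambusi and Penati [3] constructed the symmetric states for $d=1,2$. The upper bound of [11] was extended to long-range chains in [12].

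For $d=1$, formal calculations of the barrier and of the associated eigenvalue appear in [15, 13, 18]. The nearest-neighbor chain is also a problem of separatrix splitting for an area-preserving map. That subject has a rigorous theory [9, 10, 2], and we claim no novelty in this case. Its methods use the lattice index as time and do not apply directly when $d\ge2$.

In two dimensions, exponentially small pinning has been studied formally for band-edge solitons [20], line solitons [19] and fronts [6]. Kevrekidis and Yang [14] computed site-centered states on the triangular, fcc, bcc and other lattices.

Several of our tools have earlier sources. The reduction is of the type used by Floer and Weinstein [8]. The weighted estimate in Lemma 4.1 follows the idea of Combes and Thomas [5]. Volterra equations like (3.1) occur in the formal wave-number method of Akylas and Yang [1]. They also occur in the Borel-plane analysis of Gelfreich and Sauzin [10], where a sign argument shows that a splitting constant is nonzero. The Fourier rearrangement in Appendix A is that of Lenzmann and Sok [17].

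### 1.3. Outline of the paper

Section 2 collects properties of $\psi$, and Section 3 states the theorems. Sections 4–6 prove Theorem 3.1. Section 7 derives the other results. Appendix A analyzes the complex singularity of $\psi$.

### 1.4. Preliminaries, notation and conventions

We write $\langle p\rangle=(1+|p|^2)^{1/2}$, and $a\sim b$ means $a/b\to1$ as $\alpha\to0$. Constants $C$ are independent of $\alpha$. A nonzero $k\in\Lambda^*$ is *primitive* if $k/j\notin\Lambda^*$ for all integers $j\ge2$.

We normalize the Fourier transform by $g(x)=\int\tilde g(p)e^{ip\cdot x}dp$, so that $\widetilde{gh}=\tilde g*\tilde h$. For sequences we write $u_n=\int_{\mathcal B_\alpha}\hat u(p)e^{i\alpha p\cdot n}dp$, where $\mathcal B_\alpha$ is the Voronoi cell of $\alpha^{-1}\Lambda^*$. Put
$$(u,v)=\alpha^d|\Lambda|\sum_nu_nv_n,\qquad A=1+\alpha^{-2}\mathcal L,\qquad\|u\|_s^2=(A^su,\bar u).$$
The pairing is bilinear. By (H), the symbol of $A$ is comparable to $\langle p\rangle^2$ on $\mathcal B_\alpha$. Since $\langle p\rangle^{-1}\in L^4(\mathbb R^d)$, the Hausdorff–Young and Hölder inequalities give
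$$|(u_1u_2,u_3u_4)|\le C\prod_i\|u_i\|_1.\tag{1.3}$$

Let $x\in\mathbb C^d$, and suppose that $e^{p\cdot\operatorname{Im}x}\tilde g(p)$ decays exponentially. We denote by $g_x$ the sequence $g(\alpha n-x)$. Its transform is the $\alpha^{-1}\Lambda^*$-periodization of $\tilde ge^{-ip\cdot x}$. Parseval's identity therefore gives
$$\|g_x\|_1\le C\sup_p\langle p\rangle^{d+2}e^{p\cdot\operatorname{Im}x}|\tilde g(p)|,\tag{1.4}$$
$$(g_x,h_x)=(2\pi)^d\sum_{k\in\Lambda^*}(\tilde g*\tilde h)(k/\alpha)\,e^{-ik\cdot x/\alpha}.\tag{1.5}$$

## 2. Properties of the NLS ground state

Let $\phi=\tilde\psi$ and $L_+=1-\Delta-3\psi^2$. The following facts are known; see [16, 21] and [11, Section 2].

**Proposition 2.1.**

1. The real minimizers of $\|u\|_{H^1}/\|u\|_{L^4}$ are the nonzero multiples of translates of $\psi$.
2. We have $|\psi|+|\nabla\psi|\le Ce^{-|x|}$, and $e^{c|p|}\phi\in L^1$ for some $c>0$.
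3. $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1\psi,\dots,\partial_d\psi$.

Scaling shows that $\dot\psi=\frac12(\psi+x\cdot\nabla\psi)$ satisfies $L_+\dot\psi=-\psi$. The next proposition is proved in Appendix A.

**Proposition 2.2.** The solution of
$$y''+\frac{d-1}t\,y'=y^3-y,\qquad y(0)=\psi(0),\quad y'(0)=0\tag{2.1}$$
blows up at a finite time $\rho$. The function $\phi$ is positive. With $b(P)=\big(\frac{\rho}{2\pi P}\big)^{(d-1)/2}e^{-\rho P}$, its convolution powers satisfy
$$\phi^{*j}(p)=\frac{2^{j/2}|p|^{j-1}}{(j-1)!}\,b(|p|)\big(1+O(|p|^{-1})\big),\qquad|p|\to\infty,\quad1\le j\le4.\tag{2.2}$$
The Fourier transform of $\dot\psi$ is $\chi\phi$, where $\chi(p)=\frac\rho2|p|+O(1)$.

For $d=1$ we have $y=\sqrt2/\cos t$ and $\rho=\pi/2$.

## 3. Main results

Fix a sufficiently small $\delta>0$. A real solution of (1.2) is *fundamental* if $\|\alpha^{-1}G-\psi_x\|_1\le\delta$ for some $x\in\mathbb R^d$. The error estimates in [11] show that the solutions constructed there are fundamental. The *Morse index* of $G$ is the number of negative eigenvalues of $\mathcal L+\alpha^2-3G^2$.

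For primitive $k$, let $f_k$ be the continuous solution of
$$M\big(\tau k/|k|\big)f(\tau)=2\,(f\star f\star f)(\tau),\quad0\le\tau\le|k|/2,\qquad f(\tau)=1+O(\tau^2),\tag{3.1}$$
where $(f\star g)(\tau)=\int_0^\tau f(s)g(\tau-s)\,ds$. We shall see that $f_k$ exists, is unique and is positive. Extend it by zero to $\tau>|k|/2$, and define
$$\Theta_k=f_k^{\star4}(|k|)>0,\qquad w_k=\frac{4\pi\Theta_k}{|\Lambda|}\Big(\frac{2\pi\rho}{\alpha|k|}\Big)^{\frac{d-1}2}e^{-\rho|k|/\alpha}.\tag{3.2}$$

**Theorem 3.1 (Harmonics of the PN potential).** For small $\alpha$ there is an injective real-analytic family $\mathbb R^d\ni\xi\mapsto G^\xi\in\ell^2(\Lambda)$, with $G^{\xi+\ell}_n=G^\xi_{n-\ell}$ and $G^{-\xi}_n=G^\xi_{-n}$, such that the functions
$$W(\xi)=\mathcal S[G^\xi]=\sum_{k\in\Lambda^*}W_ke^{ik\cdot\xi},\qquad\mathcal N[G^\xi]=\sum_{k\in\Lambda^*}N_ke^{ik\cdot\xi}$$
have the following properties.

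1. The fundamental solutions are exactly the $G^\xi$ with $\nabla W(\xi)=0$. The Morse index of such a solution is one plus the index of $\nabla^2W(\xi)$, and the nullities are equal.
2. For each $\rho'<\rho$ and all small $\alpha$, we have $|W_k|+|N_k|\le Ce^{-\rho'|k|/\alpha}$ for all $k\ne0$.
3. For **every** primitive $k$,
$$W_k\sim-w_k,\qquad N_k\sim-\frac{\rho|k|}{2\alpha^3}\,w_k .$$

Since $W$ is even and $\Lambda$-periodic, each of the $2^d$ points $\sigma\in\frac12\Lambda/\Lambda$ is critical. The solution $G^\sigma$ is symmetric about $\sigma$, and $G^0$ is the on-site state.

**Theorem 3.2 (Energy differences).**

1. For $\sigma\ne0$, with the sum taken over the shortest $k$ such that $e^{ik\cdot\sigma}=-1$,
$$\mathcal S[G^\sigma]-\mathcal S[G^0]\sim2\sum w_k .$$
2. For $k_0\in\Lambda^*\setminus2\Lambda^*$, with the right-hand sum taken over the shortest $k\in k_0+2\Lambda^*$,
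$$\sum_\sigma e^{ik_0\cdot\sigma}\mathcal S[G^\sigma]\sim-2^d\sum w_k .$$
3. Both formulas hold for $\mathcal N$ after multiplying the right side by $\rho|k|/(2\alpha^3)$. They hold for $\mathcal H$ after multiplying it by $-\rho|k|/(2\alpha)$.
4. For small $\alpha$, every fundamental solution that is not a lattice translate of $G^0$ has strictly larger $\mathcal S$ and $\mathcal N$, and strictly smaller $\mathcal H$, than $G^0$.

Let $\Theta$ denote the constant (3.2) for $M(\tau)=4\sin^2(\tau/2)$ and $k=2\pi$.

**Corollary 3.3 (The lattice $\mathbb Z^d$).** Give $\mathbb Z^d$ the nearest-neighbor coupling $J_i>0$ in direction $i$. For $I\subset\{1,\dots,d\}$ put $J_I=\sum_{i\in I}J_i$, and let $\mathcal S_I$ be the action of the state that is off-site exactly in the directions $I$. For every nonempty $I$,
$$\sum_{I'\subset I}(-1)^{|I'|}\mathcal S_{I'}\sim-4^{|I|+1}\pi\Theta\sqrt{J_1\cdots J_d}\;J_I^{3/2}\Big(\frac{\rho}{\alpha\sqrt{J_I}}\Big)^{\frac{d-1}2}e^{-2\pi\rho\sqrt{J_I}/\alpha}.$$

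In the setting of [11] with $d=3$, this concerns the vertex-, bond-, face- and cell-centered levels. Their first, second and third differences have the exponents $2\pi\rho$, $2\sqrt2\pi\rho$ and $2\sqrt3\pi\rho$.

**Theorem 3.4 (Number of states).** Let $\alpha$ be small, and count fundamental solutions modulo lattice translations.

1. Suppose $\Lambda^*$ has a basis $k_1,\dots,k_d$ such that, for each $j$, the only shortest vectors with nonzero $j$th coordinate are $\pm k_j$. Then the $2^d$ states $G^\sigma$ are the only fundamental solutions, and $G^\sigma$ has Morse index $1+\#\{j:e^{ik_j\cdot\sigma}=-1\}$. The hypothesis holds for every rectangular lattice and for almost every lattice.
2. Suppose $\Lambda$ is triangular, fcc or bcc, and $J$ is invariant under its point group. Then the fundamental solutions are those in the table.

In both cases all these solutions are nondegenerate.

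| Lattice | Center | Number | Morse index |
|---|---|---|---|
| triangular (6 states) | site | 1 | 1 |
| | bond | 3 | 2 |
| | triangle | 2 | 3 |
| fcc (18 states) | site | 1 | 1 |
| | bond | 6 | 2 |
| | near a tetrahedral hole | 8 | 3 |
| | tetrahedral hole | 2 | 4 |
| | octahedral hole | 1 | 4 |
| bcc (26 states) | site | 1 | 1 |
| | bond | 4 | 2 |
| | octahedral hole | 3 | 2 |
| | near an octahedral hole | 12 | 3 |
| | tetrahedral hole | 6 | 4 |

Here "near" means at a nonzero distance that is exponentially small in $1/\alpha$.

## 4. Beginning of the proof of Theorem 3.1; reduction with a complex center

For $\omega\in\mathbb C$ with $|\omega-1|\le\alpha$, put
$$S_\omega(u)=((A+\omega-1)u,u)-\tfrac12(u^2,u^2),\qquad\mathcal R(u)=(A+\omega-1)u-u^3 .$$
Then $\mathcal S[\alpha u]=\alpha^{4-d}|\Lambda|^{-1}S_1(u)$, and $G=\alpha u$ solves (1.2) exactly when $\mathcal R(u)=0$ with $\omega=1$. With $Z=\nabla\psi$, we seek $u$ and $\lambda\in\mathbb C^d$ such that
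$$\mathcal R(u)=\lambda\cdot Z_x,\qquad(Z_x,u)=0.\tag{4.1}$$
In the next two statements $\rho'<\rho$ is fixed, $|\operatorname{Im}x|\le\rho'$, and $\alpha$ is small.

**Lemma 4.1.** The operator $T(v,\lambda)=\big((A-3\psi_x^2)v-\lambda\cdot Z_x,\ (Z_x,v)\big)$ is invertible. Its inverse is bounded from $\|\cdot\|_{-1}+|\cdot|$ to $\|\cdot\|_1+|\cdot|$, uniformly in $\alpha$ and $x$.

*Proof.* After a lattice translation, $|\operatorname{Re}x|\le1$. Multiply the first component of $T$ on both sides by $A^{-1/2}$. Pass to Fourier variables, and extend by the identity from $L^2(\mathcal B_\alpha)$ to $L^2(\mathbb R^d)$.

The symbol of $A^{-1/2}$, extended by zero, is $O(\langle p\rangle^{-1})$ and converges uniformly to $\langle p\rangle^{-1}$. Multiplication by $\psi_x^2$ is periodized convolution with $\phi^{*2}e^{-ip\cdot x}$. It is uniformly bounded, and on each fixed ball the terms of the periodization with $k\ne0$ tend to zero. Similarly, the transform of $A^{-1/2}Z_x$ converges in $L^2$.

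The resulting operators thus converge in norm, uniformly in $x$, to their continuum counterpart. The latter is a compact perturbation of the identity and is continuous in $x$. It suffices to show that it is injective.

By translation take $x=iy$, and write $\psi^y=\psi(\cdot-iy)$. Suppose $v\in H^1$ satisfies
$$\big(1-\Delta-3(\psi^y)^2\big)v=\lambda\cdot\nabla\psi^y,\qquad\int v\nabla\psi^y=0.$$
We have $\int\partial_i\psi^y\partial_j\psi^y=\mu\delta_{ij}$ with $\mu=\|\partial_1\psi\|_{L^2}^2$. Pairing the equation with $\nabla\psi^y$ therefore gives $\lambda=0$.

Let $\vartheta(p)=\min(N,\max(0,-y\cdot p))$. Then
$$y\cdot(p-p')+\vartheta(p)-\vartheta(p')\le\rho'|p-p'|.$$
Young's inequality, applied to $\langle p\rangle^2\tilde v=3(\phi^{*2}e^{y\cdot p})*\tilde v$, now gives
$$\|e^\vartheta\tilde v\|_{L^2(|p|>P)}\le CP^{-2}\|e^\vartheta\tilde v\|_{L^2},$$
with $C$ independent of $N$. Fix $P$ large and let $N\to\infty$. We find that $e^{-y\cdot p}\tilde v\in L^2$. This function is the transform of an element of $\ker L_+$. Hence $v$ is a combination of the $\partial_j\psi^y$, and the constraint gives $v=0$. ∎

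**Proposition 4.2.** There is $\delta_1>0$ such that (4.1) has a unique solution with $\|u-\psi_x\|_1\le\delta_1$. It is holomorphic in $(x,\omega)$, and $\|u-\psi_x\|_1=O(\alpha)$. Let $E(x,\omega)=S_\omega(u)$. For every $v$ with $\|v-\psi_x\|_1\le\delta_1$,
$$|E(x,\omega)-S_\omega(v)|\le C\big(\|\mathcal R(v)\|_{-1}+|(Z_x,v)|\big)^2.\tag{4.2}$$

*Proof.* Let $\Phi(u,\lambda)=(\mathcal R(u)-\lambda\cdot Z_x,(Z_x,u))$. Since $|\alpha^{-2}M(\alpha p)-|p|^2|\le C\alpha^2|p|^4$, formulas (1.4) and (1.5) give $\Phi(\psi_x,0)=O(\alpha)$.

By (1.3) and Lemma 4.1, the map $\mathrm{id}-T^{-1}\Phi$ is $\frac12$-Lipschitz on $\{\|u-\psi_x\|_1\le\delta_1\}\times\mathbb C^d$ when $\delta_1$ is small. This gives existence, uniqueness and holomorphy, together with
$$\|v-u\|_1+|\lambda|\le C\|\Phi(v,0)\|.$$
Now (4.2) follows from $S_\omega(v)-S_\omega(u)=2\lambda\cdot(Z_x,v-u)+O(\|v-u\|_1^2)$. ∎

Define $G^\xi=\alpha u$ at $x=\alpha\xi$, $\omega=1$. By uniqueness, this family is real and, for small $\alpha$, independent of $\rho'$. It is also equivariant under lattice translations and under the orthogonal symmetries of $(\Lambda,J)$.

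Write $E=\sum_kE_k(\omega)e^{-ik\cdot x/\alpha}$. The function $E$ is even in $x$. Since the constraint does not involve $\omega$, we have $\partial_\omega E=(u,u)$. Thus
$$W_k=\alpha^{4-d}|\Lambda|^{-1}E_k(1),\qquad N_k=\alpha^{2-d}|\Lambda|^{-1}E_k'(1).\tag{4.3}$$

**Proof of Theorem 3.1(2).** The functions $E$ and $(u,u)$ are uniformly bounded. Compute their $k$th coefficients on $\operatorname{Im}x=\rho'k/|k|$, and absorb the powers of $\alpha$ by adjusting $\rho'$. ∎

**Proof of Theorem 3.1(1).** Let $\omega=1$ and let $x$ be real. Differentiating the constraint and using (1.5) gives
$$((\partial_j\psi)_x,\partial_{x_i}u)=-\mu\delta_{ij}+o(1).\tag{4.4}$$
Since $\partial_{x_i}E=2\lambda\cdot(Z_x,\partial_{x_i}u)$, we have $\nabla E=0$ exactly when $\lambda=0$.

Conversely, let $v$ be real with $\|v-\psi_{x_0}\|_1\le\delta$. The map $x\mapsto(Z_x,v)$ has value $O(\delta)+o(1)$ at $x_0$ and derivative $\mu I+O(\delta+|x-x_0|)+o(1)$. It therefore has exactly one zero in a ball of fixed small radius about $x_0$, at distance $O(\delta)+o(1)$ from $x_0$. If also $\mathcal R(v)=0$, then $v=u(x)$ at this zero, by Proposition 4.2.

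If $u(x)=u(x')$, then $\|\psi_x-\psi_{x'}\|_0=O(\alpha)$, and (1.5) gives $|x-x'|=o(1)$. The uniqueness of the zero then gives $x=x'$.

Finally, consider the quadratic form of $A-3u^2$ at a critical point. The norm convergence in Lemma 4.1 and Proposition 2.1(3) show that it is nondegenerate with index one on $\{v:(Z_x,v)=0\}$. By (4.4), the vectors $\partial_{x_i}u$ span a complement of this space. The complement is orthogonal with respect to the form, because $(A-3u^2)\partial_{x_i}u=\partial_{x_i}\lambda\cdot Z_x$. On the complement, the form has matrix $\frac12\nabla^2E$. ∎

## 5. A translation invariant comparison equation

### 5.1. Convolutions at large wave number

For $j=2,3,4$, give the set $\{p_1+\dots+p_j=p\}$ the probability density $\phi(p_1)\cdots\phi(p_j)/\phi^{*j}(p)$. Denote the expectation by $\mathbb E^j_p$, and abbreviate $\mathbb E=\mathbb E_p^3$. Let
$$X=\sum_i|p_i|-|p|\ge0.$$
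For $\beta>0$ put $s=\beta\langle p\rangle$, and define the weights
$$\Omega_j(p)=\Big(\frac s{1+s/4}\Big)^j\frac{e^s}{(1+s/4)^2}.$$
They satisfy $\Omega_{j+1}\le4\Omega_j$, $\Omega_j\ge s^j$ for $j\le2$, and $s^3\le C\Omega_2$.

**Lemma 5.1.** There are $C,P_0,\beta_0>0$ such that the following statements hold for $\beta\le\beta_0$.

(a) $\mathbb E_p^je^{\rho X/2}\le C$.

(b) Write $p=Pe$ with $|e|=1$, and $p_i=Pt_ie+\sqrt P\,\eta_i$ with $\eta_i\perp e$. As $P\to\infty$, the law of $(t,\eta)$ converges in total variation. In the limit, $t$ is uniform on the simplex $\{t_i>0,\ \sum t_i=1\}$.

(c) For $j_1,j_2,j_3\in\{0,1,2\}$, we have $\mathbb E\prod_i\Omega_{j_i}(p_i)\le C(1+s)^{-2}\,\Omega_{j_1+j_2+j_3}(p)$.

(d) For $|p|\ge P_0$, we have $3\,\mathbb E\,\Omega_2(p_1)\le\frac35\Omega_2(p)$.

*Proof.* (a) By (2.2), $\phi(p)e^{\rho|p|/2}\le C\phi(p/2)$. The expectation is therefore at most $Ce^{-\rho|p|/2}\phi^{*j}(p/2)/\phi^{*j}(p)$, which is bounded.

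(b) Let $g_t$ be the centered Gaussian density on $e^\perp$ with covariance $(t/\rho)I$. For fixed $t_i>0$ and $\eta_i$, (2.2) gives
$$\phi(p_i)=\sqrt2\,P^{-(d-1)/2}e^{-\rho Pt_i}\big(g_{t_i}(\eta_i)+o(1)\big).$$
The Jacobian is $P^{(j-1)(d+1)/2}$. For $t$ in the simplex, the density of $(t,\eta)$ thus converges pointwise to $(j-1)!\prod g_{t_i}(\eta_i)/g_1(0)$. This limit has total mass one, because $g_{t_1}*\dots*g_{t_j}=g_1$. Scheffé's lemma gives the claim.

(c) Put $s_i=\beta\langle p_i\rangle$. Then $s_i\le(1+X)s$ and $\sum s_i\le s+\beta(X+3)$. By symmetry, consider the event that $p_3$ is the longest vector, so that $\langle p_3\rangle\ge\langle p\rangle/3$. For $\beta\le\rho/4$ we get
$$\prod_i\Omega_{j_i}(p_i)\le C\,\Omega_{j_1+j_2+j_3}(p)\;e^{\rho X/2}(1+s_1)^{-2}(1+s_2)^{-2}.$$
By (a), the product of the last three factors has bounded expectation. We show that this expectation is also $O(s^{-2})$.

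On the event considered, the density is at most $C\langle p\rangle^{-2}(\langle p_1\rangle\langle p_2\rangle)^{-(d-1)/2}e^{-\rho X}$. Moreover $X\ge\sum_{i\le2}(|p_i|-e\cdot p_i)$, and
$$\int_{|p'|=r}e^{-\rho(r-e\cdot p')/2}\,dS\le C\langle r\rangle^{(d-1)/2}.$$
The expectation is therefore at most $C\langle p\rangle^{-2}\big(\int_0^\infty(1+\beta r)^{-2}dr\big)^2=Cs^{-2}$.

(d) The logarithmic derivative of $e^s(1+s/4)^{-4}$ lies in $[0,1]$, and $s_1\le s+\beta X$. Hence
$$\Omega_2(p_1)/\Omega_2(p)\le\langle p_1\rangle^2\langle p\rangle^{-2}e^{\beta X}.$$
By (a) and (b), the expectation of the right side tends to $\int_0^12(1-t)t^2\,dt=\frac16$ as $|p|\to\infty$ and $\beta\to0$. ∎

### 5.2. Solution of the comparison equation

Fix $c_0\in(0,1)$ and put $m(q)=\max\{c_0,M(q)/|q|^2\}$, with $m(0)=1$. This function is even, continuous and bounded, and $m=1+O(|q|^2)$. Write $\omega=1+\alpha z$ with $|z|\le1$. We solve
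$$\big(\omega+|p|^2m(\alpha p)\big)\tilde V=\tilde V^{*3}.\tag{5.1}$$

**Proposition 5.2.** There is $B>0$ such that, for small $\alpha$, (5.1) has an even solution $\tilde V=\phi F$ with
$$|F(p)-1-\alpha z\chi(p)|\le C\alpha^2\langle p\rangle^2e^{B\alpha|p|},\tag{5.2}$$
uniformly in $p$ and $z$.

*Proof.* Let $a=(1+|p|^2m(\alpha p))/\langle p\rangle^2$. Then $a\ge c_0$ and $|a-1|\le C\alpha^2|p|^2$. Since $\phi^{*3}=\langle p\rangle^2\phi$, equation (5.1) reads
$$(a+\alpha z\langle p\rangle^{-2})F(p)=\mathbb E\,F(p_1)F(p_2)F(p_3).\tag{5.3}$$
The identity $L_+\dot\psi=-\psi$ reads $\chi-3\mathbb E\chi(p_1)=-\langle p\rangle^{-2}$. Setting $F=1+v$ and $v=\alpha z\chi+g$, we obtain
$$\begin{aligned}ag-3\mathbb Eg(p_1)={}&(1-a)(1+\alpha z\chi)-\alpha z\langle p\rangle^{-2}v\\&+3\,\mathbb E\,v(p_1)v(p_2)+\mathbb E\,v(p_1)v(p_2)v(p_3).\end{aligned}\tag{5.4}$$
Take $\beta=B\alpha$, with $B$ large and then $\alpha$ small. We work with even Borel functions and the norm $\|g\|=\sup|g|/\Omega_2$. The constants below do not depend on $B$.

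*The linear problem.* We claim that $ag-3\mathbb Eg(p_1)=r$ has a solution with $\|g\|\le C\|r\|$. In terms of $h=\phi g$, the equation is
$$h-3\big(1+|p|^2m(\alpha p)\big)^{-1}\phi^{*2}*h=\phi r/a .$$
On even $L^1$ functions, the operator on the left converges in norm to $I-3\langle p\rangle^{-2}\phi^{*2}*$. This limit is a compact perturbation of the identity. Its null vectors are transforms of even elements of $\ker L_+$, so it is invertible. Thus there is a unique $L^1$ solution, and
$$\|h\|_{L^1}\le C\|\phi\Omega_2\|_{L^1}\|r\|\le C\beta^2\|r\|.$$
Since $\Omega_2\ge\beta^2$, the equation gives $|g|\le C\|r\|\Omega_2$ on $|p|\le P_0$.

For $|p|>P_0$ we have
$$3\,\mathbb E\,\Omega_2(p_1)\le\tfrac34\,a\,\Omega_2(p).$$
Where $a\ge\frac45$, this is Lemma 5.1(d). Where $a<\frac45$, we have $s\ge B/C$, and it follows from Lemma 5.1(c) for large $B$.

With the values on $|p|\le P_0$ held fixed, the equation $g=a^{-1}(r+3\mathbb Eg(p_1))$ on $|p|>P_0$ is therefore a contraction for $\|\cdot\|$. If $P_0$ was chosen large, it is also a contraction in the larger space $L^1(\phi\,dp)$. The two fixed points coincide, which proves the claim.

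*The nonlinear problem.* We have $|\alpha z\chi|\le Cs/B$. On the ball $\|g\|\le B^{-1}$ this gives $|v|\le CB^{-1}\Omega_1$.

The first term on the right of (5.4) is at most $CB^{-2}s^2(1+s)$. The second is at most $C\alpha^2+\alpha|g|$. Lemma 5.1(c) applies to the other two. For $\alpha\le B^{-1}$, the right side thus has norm $O(B^{-2})$ and Lipschitz constant $O(B^{-1})$. The contraction principle gives a solution with $\|g\|\le CB^{-2}$, which implies (5.2). ∎

### 5.3. The limit at wave numbers of order $1/\alpha$

**Proposition 5.3.** For each unit vector $e$, the problem
$$\tau^2m(\tau e)f=2f^{\star3},\qquad f=1+O(\tau^2)\tag{5.5}$$
has a positive continuous solution $f^e$ on $[0,\infty)$, which is unique on every interval $[0,\tau_0]$. For each $z$,
$$F(q'/\alpha)\to f^e(\tau)\,e^{z\rho\tau/2}\qquad\text{as }\alpha\to0,\ q'\to\tau e.$$

*Proof.* Consider the set of limit points of $F(q'/\alpha)$ as $(\alpha,q')\to(0,\tau e)$. Let $D(\tau)$ be its diameter, which is an upper semicontinuous function. By (5.2), every limit point equals $1+z\rho\tau/2+O(\tau^2e^{B\tau})$. Hence $D=O(\tau^2)$ near zero. Also, the limit points are bounded by a continuous increasing function $K(\tau)$ with $K(0)=1$.

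Fix $\tau>0$, take two sequences whose limits realize the diameter, and subtract the corresponding equations (5.3). The integrands are $O(e^{2B\alpha X})$, so they are uniformly integrable by Lemma 5.1(a).

Up to an arbitrarily small error, we may thus restrict $t$ to the simplex and $\eta$ to a bounded set. There, Lemma 5.1(b) lets us replace both laws by their common limit, and $\alpha p_i\to t_i\tau e$. Fatou's lemma gives
$$m(\tau e)D(\tau)\le6K(\tau)^2\int_0^1(1-t)D(t\tau)\,dt.\tag{5.6}$$

Since $6\int_0^1(1-t)t^2dt=\frac12$, the finite supremum of $D(\tau)/\tau^2$ over a short interval $(0,\tau_1]$ is at most $\frac34$ of itself. So $D=0$ there. Gronwall's inequality and (5.6) then give $D\equiv0$.

The limit therefore exists and is continuous. Passing to the limit in (5.3) shows that it solves the integral equation in (5.5), with expansion $1+z\rho\tau/2+O(\tau^2)$.

The modulus of the difference of two such solutions satisfies an inequality of the form (5.6), so the solution is unique. The integral equation is invariant under multiplication of $f$ by $e^{z\rho\tau/2}$, which gives the dependence on $z$.

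By uniqueness, $f^e$ is real. At a first zero of $f^e$, the right side of (5.5) would be positive. Hence $f^e>0$. ∎

## 6. Completion of the proof of Theorem 3.1

Fix a primitive $k$ and put $e=k/|k|$. The segment $(0,\frac34k]$ contains no point of $\Lambda^*$. We can therefore choose $c_0\in(0,1)$ so that
$$M(\tau e)>c_0\tau^2\qquad\text{for }0<\tau\le\tfrac34|k|.$$
Use this $c_0$ in Section 5. Then (5.5) coincides with (3.1) on $[0,|k|/2]$, which proves the assertions made about $f_k$.

By (1.5), $S_\omega(V_x)$ is periodic in $x$, and the coefficient of $e^{-ik\cdot x/\alpha}$ is
$$I_k(\omega)=(2\pi)^d\Big[\tilde V*\big((\omega+\alpha^{-2}M(\alpha\,\cdot))\tilde V\big)-\tfrac12\tilde V^{*4}\Big](k/\alpha).$$

**Lemma 6.1.** For some $\varepsilon>0$, uniformly in $|z|\le1$,
$$|E_k(\omega)-I_k(\omega)|\le Ce^{-(\rho+\varepsilon/3)|k|/\alpha}.$$

*Proof.* Let $\Sigma=\{q\ne0:M(q)\le c_0|q|^2\}$. This set is closed, contains $\Lambda^*\setminus\{0\}$, and does not meet the segment $[0,\frac34k]$. By compactness, $|q|-e\cdot q$ has a positive lower bound on $\Sigma\cap\{|q|\le\frac34|k|\}$. Define
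$$\Gamma(q)=\rho|q|-(\rho-\varepsilon)\,e\cdot q=\varepsilon|q|+(\rho-\varepsilon)(|q|-e\cdot q).$$
For small $\varepsilon$ we get $\Gamma\ge\frac34\varepsilon|k|$ on all of $\Sigma$. Since also $\Gamma\ge\varepsilon|q|$,
$$\Gamma(q)\ge\tfrac23\varepsilon|k|+\tfrac19\varepsilon|q|,\qquad q\in\Sigma.\tag{6.1}$$

Let $\operatorname{Im}x=(\rho-\varepsilon)e$. By (1.4) and (5.2), $\|V_x-\psi_x\|_1=O(\alpha)$, so (4.2) applies to $v=V_x$. We estimate its two terms.

The residual $\mathcal R(V_x)$ equals $r_x$, where
$$\tilde r=\big(\alpha^{-2}M(\alpha p)-|p|^2m(\alpha p)\big)\phi F .$$
This function vanishes unless $\alpha p\in\Sigma$, and
$$e^{p\cdot\operatorname{Im}x}|\tilde r(p)|\le C\langle p\rangle^2e^{2B\alpha|p|}e^{-\Gamma(\alpha p)/\alpha}.$$
By (1.4) and (6.1), $\|\mathcal R(V_x)\|_{-1}\le Ce^{-2\varepsilon|k|/(3\alpha)}$.

Next expand $(Z_x,V_x)$ by (1.5). The constant term vanishes by parity. Lemma 5.1(a) gives $|\tilde Z*\tilde V|\le C\langle p\rangle^2e^{2B\alpha|p|}\phi$. Summing over $\Lambda^*\setminus\{0\}\subset\Sigma$ and using (6.1), we obtain $|(Z_x,V_x)|\le Ce^{-2\varepsilon|k|/(3\alpha)}$.

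Hence $|E-S_\omega(V_x)|\le Ce^{-4\varepsilon|k|/(3\alpha)}$ on $\operatorname{Im}x=(\rho-\varepsilon)e$. Computing the $k$th coefficient there contributes the further factor $e^{-(\rho-\varepsilon)|k|/\alpha}$. ∎

**Lemma 6.2.** The ratio $\alpha^{4-d}|\Lambda|^{-1}I_k(1+\alpha z)/w_k$ is bounded uniformly in $|z|\le1$, and it converges to $-e^{z\rho|k|/2}$ for each $z$.

*Proof.* With $p=k/\alpha$,
$$\frac{I_k}{(2\pi)^d}=\phi^{*2}(p)\,\mathbb E_p^2\big[(\omega+\alpha^{-2}M(\alpha p_2))F(p_1)F(p_2)\big]-\tfrac12\phi^{*4}(p)\,\mathbb E^4_p\prod_iF(p_i).$$
Boundedness follows from (2.2), (5.2) and Lemma 5.1(a).

Write $f=f^e$, and let $Mf$ denote the function $M(\tau e)f(\tau)$. Lemma 5.1(b) and Proposition 5.3 give
$$I_k=2(2\pi)^d\alpha^{-3}\,b(|k|/\alpha)\Big(e^{z\rho|k|/2}\big[f\star Mf-f^{\star4}\big](|k|)+o(1)\Big).\tag{6.2}$$

Split $f=f_k+h$, where $h$ is supported in $\tau\ge|k|/2$. At most one of four positive numbers with sum $|k|$ can exceed $|k|/2$. Hence
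$$f^{\star4}(|k|)=\Theta_k+4\,(h\star f_k^{\star3})(|k|).$$
On the other hand, the symmetry $M(k-q)=M(q)$ and equation (3.1) give
$$(f\star Mf)(|k|)=2\int_0^{|k|/2}h(|k|-\tau)M(\tau e)f_k(\tau)\,d\tau=4\,(h\star f_k^{\star3})(|k|).$$
The bracket in (6.2) therefore equals $-\Theta_k$. Comparison with (3.2) proves the lemma. ∎

By these two lemmas, the holomorphic functions $z\mapsto\alpha^{4-d}|\Lambda|^{-1}E_k(1+\alpha z)/w_k$ are uniformly bounded on the unit disc and converge pointwise to $-e^{z\rho|k|/2}$. By Vitali's theorem, their derivatives at $z=0$ converge too. Formula (4.3) now gives Theorem 3.1(3). ∎

## 7. Energy differences and the number of states

We repeatedly use the following consequence of Theorem 3.1. If $k$ is primitive and $j$ is fixed, then
$$\sum_{|k'|>|k|}|k'|^j\big(|W_{k'}|+|N_{k'}|\big)=o(w_k).\tag{7.1}$$

### 7.1. Proofs of Theorem 3.2 and Corollary 3.3

The Fourier expansion gives
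$$W(\sigma)-W(0)=-2\sum_{e^{ik\cdot\sigma}=-1}W_k,\qquad\sum_\sigma e^{ik_0\cdot\sigma}W(\sigma)=2^d\sum_{k\in k_0+2\Lambda^*}W_k .$$
If a multiple $jk'$ of $k'\in\Lambda^*$ belongs to either index set, then $j$ is odd and $k'$ belongs to that set too. So the shortest vectors of each set are primitive, and (7.1) gives parts 1 and 2.

Part 3 follows in the same way, since $\mathcal H[G^\xi]$ has coefficients $W_k-\alpha^2N_k\sim\rho|k|w_k/(2\alpha)$.

For part 4, let $U(\xi)$ be $\mathcal S$, $\mathcal N$ or $-\mathcal H$ evaluated at $G^\xi$. Then
$$U(\xi)-U(0)=\sum_{k\ne0}(-U_k)(1-\cos k\cdot\xi).$$
Fix a basis $k_1,\dots,k_d$ of $\Lambda^*$ and a number $R>\max|k_i|$. We use the inequalities
$$1-\cos k\cdot\xi\le C|k|^2\sum_i(1-\cos k_i\cdot\xi),\qquad1-\cos j\theta\le j^2(1-\cos\theta).$$
By the first, the terms with $|k|>R$ are negligible compared with the basis terms, uniformly in $\xi$. By the second, each remaining nonprimitive term is negligible compared with the primitive term on its ray. The finitely many primitive terms left are nonnegative, and they all vanish only if $\xi\in\Lambda$. ∎

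For the corollary, (H) holds on $\Lambda=\bigoplus_iJ_i^{-1/2}\mathbb Ze_i$, whose dual basis is $k_i=2\pi\sqrt{J_i}\,e_i$. The alternating sum equals $2^{|I|}\sum W_k$, taken over those $k$ whose coordinates in $I$ are odd. The shortest of these are the $2^{|I|}$ vectors $\sum_{i\in I}\pm k_i$, of length $2\pi\sqrt{J_I}$.

Along each of them, $M=4J_I\sin^2\big(\tau/(2\sqrt{J_I})\big)$. Rescaling $\tau$ in (3.1) gives $\Theta_k=J_I^{3/2}\Theta$. ∎

### 7.2. Proof of Theorem 3.4

By Theorem 3.1(1), it suffices to find the critical points of $W$ and their indices. The Morse indices of the solutions are larger by one.

**Part 1.** Use the coordinates $\theta_j=k_j\cdot\xi$. Only vectors with nonzero $j$th coordinate contribute to $\partial_{\theta_j}W$. By (7.1),
$$\partial_{\theta_j}W=2w_{k_j}\big(\sin\theta_j+o(1)\big)\qquad\text{in }C^1.$$
There are therefore exactly $2^d$ critical points, and they must be the points $\sigma$. The off-diagonal entries of the Hessian are $o(\min(w_{k_i},w_{k_j}))$. Hence the Hessian is congruent to $\operatorname{diag}(\cos\theta_j)+o(1)$, which gives the indices.

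An orthogonal basis satisfies the hypothesis. For $d\le3$, the successive minima of a lattice are attained by a basis. That basis satisfies the hypothesis whenever $|k|=|k'|$ implies $k'=\pm k$, which holds for almost every lattice.

**The triangular lattice.** In suitable coordinates, with $w$ the common value of $w_k$ on the six shortest vectors,
$$W=W_0-2w\big(\cos\theta_1+\cos\theta_2+\cos(\theta_1+\theta_2)+o(1)\big)\qquad\text{in }C^2.$$
The leading function has six critical points, all nondegenerate. They are the minimum $(0,0)$, the saddles $(\pi,0)$, $(0,\pi)$, $(\pi,\pi)$, and the maxima $\pm(\frac{2\pi}3,\frac{2\pi}3)$. They persist, and symmetry keeps them in place.

**Common setting for bcc and fcc.** Here $\Lambda^*=\kappa D$ with $\kappa>0$ and $D\subset\mathbb Z^3$.

- For bcc, $D=\{n:n_1+n_2+n_3\text{ even}\}$. It has index 2, and its shortest vectors are of type $(1,1,0)$.
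- For fcc, $D=\{n:n_1\equiv n_2\equiv n_3\bmod2\}$. It has index 4, and its shortest vectors are of type $(1,1,1)$.

In both cases the next shortest vectors are of type $(2,0,0)$, and these are primitive in $D$.

Put $\theta=\kappa\xi$ and $c_i=\cos\theta_i$. Since $W$ is even in each $\theta_i$, we have $W=\sum_nW_{\kappa n}\prod_iT_{|n_i|}(c_i)$, where the $T_j$ are the Chebyshev polynomials. Their derivatives on $[-1,1]$ grow polynomially in $j$. By Theorem 3.1(3) and (7.1), $W$ is a constant minus a positive multiple of
$$P=P_0(c)+\epsilon|c|^2+R(c),\qquad\|R\|_{C^3([-1,1]^3)}=o(\epsilon).$$
Here $\epsilon$ is exponentially small and **positive**. The leading term is $P_0=c_1c_2+c_2c_3+c_3c_1$ for bcc and $P_0=c_1c_2c_3$ for fcc.

A point $\theta$ is critical exactly when $c$ is critical for the restriction of $P$ to the relatively open face of the cube $[-1,1]^3$ containing it. A point on a $j$-dimensional face gives $2^j$ values of $\theta$ modulo $2\pi$. The resulting count must be divided by the index of $D$.

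At a critical point the Hessian in $\theta$ is block diagonal. The index of $W$ is the number of positive eigenvalues of the Hessian of $P$ along the face, plus the number of $i$ with $c_i=\pm1$ and $c_i\partial_iP<0$.

**The bcc lattice.** We have $\partial_1P=c_2+c_3+2\epsilon c_1+\partial_1R$, and cyclically.

- *Vertices.* The vertices $\pm(1,1,1)$ give one point of index 0. At $(1,1,-1)$, the numbers $c_i\partial_iP$ are asymptotic to $2\epsilon,2\epsilon,-2$. The six vertices of this type give 3 points of index 1, the octahedral holes.
- *Edges.* If $c_2=c_3=\pm1$, there is no critical point. If $c_2=-c_3=\pm1$, then $\partial_1P=2\epsilon c_1+\partial_1R$ has one zero, which is $c_1=0$ by symmetry. There $\partial_1^2P>0$, while $c_2\partial_2P$ and $c_3\partial_3P$ tend to $-1$. The six edges of this type give 6 points of index 3, the tetrahedral holes.
- *Faces.* On $c_3=1$, the critical points are the fixed points of
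$$(c_1,c_2)\mapsto(-1-2\epsilon c_2-\partial_2R,\ -1-2\epsilon c_1-\partial_1R).$$
This map has Lipschitz constant $O(\epsilon)$ on the face and preserves $[-1,-1+3\epsilon]^2$. Its unique fixed point has coordinates $-1+2\epsilon+o(\epsilon)$, so it lies inside the face. The Hessian along the face has eigenvalues close to $\pm1$, and $c_3\partial_3P\to-2$. The six faces give 12 points of index 2, at distance of order $\sqrt\epsilon$ from the octahedral holes.
- *Interior.* The Hessian of $P_0$ has eigenvalues $2,-1,-1$. There is one critical point, which is $c=0$ by symmetry. It gives 4 points of index 1, the bond centers.

**The fcc lattice.** The remainder $R$ is invariant under changing the signs of any two $c_i$. Hence $\partial_1R$ vanishes when $c_1=c_2=0$ and when $c_1=c_3=0$. This gives $|\partial_1R|=o(\epsilon)(|c_1|+|c_2c_3|)$. Therefore, uniformly on the cube and cyclically,
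$$\partial_1P=(1+o(1))\,c_2c_3+2\epsilon\,(1+o(1))\,c_1.\tag{7.2}$$

- *Vertices.* Here $c_i\partial_iP\to c_1c_2c_3$. We get the site, of index 0, and the octahedral hole, of index 3.
- *Edges.* By (7.2) there are no critical points.
- *Faces.* On $c_3=\pm1$, the only critical point is $c_1=c_2=0$. The Hessian along the face has eigenvalues close to $\pm1$, and $c_3\partial_3P\sim2\epsilon$. The six faces give 6 points of index 1, the bond centers.
- *Interior.* By (7.2), either $c=0$ or $|c_i|\sim2\epsilon$ for all $i$. Put $c=\epsilon a$. On bounded sets, $\epsilon^{-2}\nabla P$ converges in $C^1$ to the gradient of $a_1a_2a_3+|a|^2$. The critical point $a=0$ has Hessian $2I$ and gives 2 points of index 3, the tetrahedral holes. The other four critical points have $|a_i|=2$ and $a_1a_2a_3=-8$, with Hessian eigenvalues $4,4,-2$. They give 8 points of index 2, at distance of order $\epsilon$ from those holes.

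All the Hessians found are nondegenerate. This completes the proof. ∎

## Appendix A. Proof of Proposition 2.2

**Step 1: $\phi$ is positive and radially nonincreasing.** Let $\psi^\sharp$ be the function whose Fourier transform is the symmetric decreasing rearrangement of $|\phi|$. Then $\|\psi^\sharp\|_{H^1}\le\|\psi\|_{H^1}$.

We have $\|\psi\|_{L^4}^4=(2\pi)^d\phi^{*4}(0)$. By the Brascamp–Lieb–Luttinger inequality [4], the value at zero of a convolution of nonnegative functions does not decrease under rearrangement. Hence $\|\psi^\sharp\|_{L^4}\ge\|\psi\|_{L^4}$.

So $\psi^\sharp$ is a minimizer in Proposition 2.1(1). It is even, positive at zero, and has the same $L^2$ norm as $\psi$. Thus $\psi^\sharp=\psi$. The set $\{\phi>0\}$ is therefore a ball, of radius $R$ say. The equation $\langle p\rangle^2\phi=\phi^{*3}$ gives $R=3R$, so $R=\infty$.

**Step 2: the singularity on the imaginary axis.** Let $\varphi(\tau)=\int\phi(\tau,p')\,dp'$. This function is even, and it is nonincreasing for $\tau\ge0$. The radial profile is $\psi(r)=\int\varphi(\tau)e^{-ir\tau}d\tau$.

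Define $\rho=\sup\{t:\int\varphi e^{t\tau}d\tau<\infty\}$, which is positive by Proposition 2.1(2). The profile is holomorphic for $|\operatorname{Im}r|<\rho$, and
$$y(t)=\psi(it)=\int\varphi(\tau)\cosh(t\tau)\,d\tau$$
solves (2.1).

Since $y'$ is convex, $y'\le ty''$, and so $y''\ge(y^3-y)/d$. No increasing unbounded function satisfies this on all of $[0,\infty)$. Hence $\rho<\infty$.

The Laplace transform of a positive function is singular at its abscissa of convergence [22, Chapter II, Theorem 5b]. A bounded solution of (2.1) would continue analytically through $\rho$. Therefore $y\to\infty$ as $t\uparrow\rho$.

The energy $\mathcal E=\frac12y'^2-\frac14y^4+\frac12y^2$ satisfies $\mathcal E'=-(d-1)y'^2/t$. Near $\rho$ this gives first $y'\le Cy^2$, and then $|\mathcal E|\le C+C\int y^2y'\le Cy^3$. Thus $(1/y)'=-2^{-1/2}+O(1/y)$. With $\zeta=\rho-t$, we obtain
$$y=\sqrt2\,\zeta^{-1}(1+O(\zeta)),\qquad y'=\sqrt2\,\zeta^{-2}(1+O(\zeta)).\tag{A.1}$$

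In the variable $s=\log\zeta$, the function $Y=\zeta y/\sqrt2$ solves
$$Y_{ss}-3Y_s+2Y-2Y^3=\frac{(d-1)\zeta}{\rho-\zeta}(Y_s-Y)-\zeta^2Y .$$
By (A.1), $(Y-1,Y_s)=O(\zeta)$ for real $s\to-\infty$. Gronwall's inequality along vertical segments continues the solution, with the same bound, to $|\operatorname{Im}s|\le4$. So (A.1) holds for small complex $\zeta=\rho+ir$ with $|\arg\zeta|\le\pi$.

**Step 3: there is no other singularity on $\operatorname{Im}r=\rho$.** Fix a real $r_0\ne0$. Put
$$v(t)=\psi(r_0+it),\qquad a=\pi/|r_0|,\qquad h(\tau)=\varphi(\tau)e^{t\tau},\qquad h_1=h\,\mathbf 1_{[a,\infty)}.$$
Since $\varphi$ is nonincreasing on $[0,\infty)$, the function $h_0=\frac12e^{-\rho a}(h_1+h_1(\cdot+a))$ satisfies $0\le h_0\le h$. Also $\int h_0e^{-ir_0\tau}d\tau=0$. Hence
$$|v(t)|\le\int(h-h_0)\le(1-e^{-\rho a})\,y(t)+C .$$
By (A.1), there is $\gamma\in(0,1)$ such that $|v|^2+1\le\gamma(\gamma+1)(\rho-t)^{-2}$ on some interval $[t_0,\rho)$.

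The radial equation reads $((t-ir_0)^{d-1}v')'=(t-ir_0)^{d-1}(v^3-v)$. Because $|t-ir_0|$ is increasing in $t$, it implies
$$|v(t)|\le C+\int_{t_0}^t(t-t')\big(|v(t')|^2+1\big)|v(t')|\,dt'.$$
Comparison gives $|v|\le C(\rho-t)^{-\gamma}$. The kernel is then at most $C(\rho-t')^{1-2\gamma}$, which is integrable. By Gronwall's inequality $v$ is bounded, and then so is $v'$. Thus $\psi$ continues analytically through $r_0+i\rho$.

For large $|r_0|$, start from the real axis and apply Gronwall's inequality vertically. This continues $\psi$ to $0\le t\le\rho+1$, with $|\psi|+|\psi'|\le Ce^{-|r_0|}$.

By compactness there is $\eta>0$ such that $\psi$ is holomorphic on $0\le\operatorname{Im}r\le\rho+\eta$, cut along $i[\rho,\rho+\eta]$, and decays exponentially there as $|\operatorname{Re}r|\to\infty$.

**Step 4: the Fourier transform.** Let $g$ be $\psi^j$ or $\dot\psi$. By (A.1), $g=\zeta^{-j}(c+O(\zeta))$ near $i\rho$. Here $c=2^{j/2}$ for $\psi^j$, while $j=2$ and $c=\rho/\sqrt2$ for $\dot\psi$.

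Put $\nu=d/2-1$ and $P=|p|$. Since $g(r)$ is even, the Bessel formula for a radial Fourier transform can be written as
$$\tilde g(p)=\tfrac12(2\pi)^{-d/2}P^{-\nu}\int_{\mathbb R+i0}g(r)\,H^{(1)}_\nu(Pr)\,r^{\nu+1}\,dr .$$
For large $P|r|$ in the upper half-plane, the Hankel function satisfies [7, §10.17]
$$H^{(1)}_\nu(Pr)\,r^{\nu+1}=\sqrt{\tfrac2{\pi P}}\,(-ir)^{(d-1)/2}e^{iPr}\big(1+O(1/(P|r|))\big).$$

Move the contour to $\operatorname{Im}r=\rho+\eta$, leaving a loop that follows the cut and circles $i\rho$ at distance $1/P$. The line contributes $O(e^{-(\rho+\eta)P})$. On the loop, $-ir=\rho-\zeta$, so the loop contributes
$$\frac{b(P)}{2\pi i}\int_{\rm loop}\zeta^{-j}\big(c+O(|\zeta|+P^{-1})\big)e^{P\zeta}\,d\zeta=b(P)\,P^{j-1}\Big(\frac c{(j-1)!}+O(P^{-1})\Big).$$
This gives (2.2) and the formula for $\chi$. ∎

## References

1. T. R. Akylas and T.-S. Yang, *On short-scale oscillatory tails of long-wave disturbances*, Stud. Appl. Math. 94 (1995).
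2. I. Baldomá, D. Gil-Rams and P. Martín, *Splitting of separatrices in generalized standard maps*, arXiv:2611.19842.
3. D. Bambusi and T. Penati, *Continuous approximation of breathers in one and two dimensional DNLS lattices*, Nonlinearity 23 (2010).
4. H. J. Brascamp, E. H. Lieb and J. M. Luttinger, *A general rearrangement inequality for multiple integrals*, J. Funct. Anal. 17 (1974).
5. J.-M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).
6. A. Dean, P. Matthews, S. Cox and J. King, *Orientation-dependent pinning and homoclinic snaking on a planar lattice*, arXiv:1407.4695.
7. *NIST Digital Library of Mathematical Functions*, Chapter 10.
8. A. Floer and A. Weinstein, *Nonspreading wave packets for the cubic Schrödinger equation with a bounded potential*, J. Funct. Anal. 69 (1986).
9. V. Gelfreich, *A proof of the exponentially small transversality of the separatrices for the standard map*, Comm. Math. Phys. 201 (1999).
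10. V. Gelfreich and D. Sauzin, *Borel summation and splitting of separatrices for the Hénon map*, Ann. Inst. Fourier 51 (2001).
11. M. Jenkinson and M. I. Weinstein, *On-site and off-site bound states of the discrete nonlinear Schrödinger equation and the Peierls–Nabarro barrier*, arXiv:1405.3892; Nonlinearity 29 (2016).
12. M. Jenkinson and M. I. Weinstein, *Discrete solitary waves in systems with nonlocal interactions and the Peierls–Nabarro barrier*, Comm. Math. Phys. 351 (2017).
13. T. Kapitula and P. Kevrekidis, *Stability of waves in discrete systems*, Nonlinearity 14 (2001).
14. P. G. Kevrekidis and S. Yang, *Fundamental site-centered DNLS states in two- and three-dimensional lattices: a comparative study*, arXiv:2612.18816.
15. Yu. S. Kivshar and D. K. Campbell, *Peierls–Nabarro potential barrier for highly localized nonlinear modes*, Phys. Rev. E 48 (1993).
16. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
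17. E. Lenzmann and J. Sok, *A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order*, Int. Math. Res. Not. (2021).
18. C. J. Lustri, P. G. Kevrekidis and S. J. Chapman, *Exponential asymptotics for translational modes in the discrete nonlinear Schrödinger model*, arXiv:2501.08534.
19. S. D. Nixon, T. R. Akylas and J. Yang, *Exponential asymptotics for line solitons in two-dimensional periodic potentials*, arXiv:1305.0532.
20. Z. Shi and J. Yang, *Solitary waves bifurcated from Bloch band edges in two-dimensional periodic media*, arXiv:nlin/0703032.
21. M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985).
22. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
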